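\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title{Better Parameterized Approximations for\\ Multiple-Depot Split Delivery Vehicle Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multiple-depot split delivery vehicle routing problem, each of $k$ depots owns a limited number of capacitated vehicles, and several vehicles may share the demand of a customer. The best ratio known in fixed-parameter tractable (FPT) time with parameter $k$ is just below $4$ (Zhao, Su, and Xiao, 2026). We give a deterministic FPT $(3+\eps)$-approximation algorithm. Its ratio is also below the ratio $10/3$ known in polynomial time for unlimited fleets. The algorithm cuts a tour into pieces of half a vehicle load and pairs pieces that run between the same two depots, which avoids doubling them. With the number of vehicles as the parameter, we obtain the ratio $2+\eps$, matching up to $\eps$ the best ratio known for a single depot.
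\end{abstract}

\section{Introduction}
In the splittable vehicle routing problem (VRP), vehicles of equal capacity leave a depot, deliver goods, and return, and a customer may receive its goods from several vehicles. The multiple-depot VRP (MD-VRP) has several depots with unlimited fleets. Limiting the fleet at each depot gives the multiple-depot split delivery VRP (MD-SDVRP).

An instance $I$ of the MD-SDVRP consists of a complete graph $G$ on $V=J\cup D$ with non-negative rational metric costs $c$, where $J$ is a set of $n$ customers and $D$ is a set of $k$ depots. Customer $v$ has demand $q_v\in\mathbb N^+$. Depot $u$ has $r_u\in\mathbb N^+$ vehicles of capacity $Q\in\mathbb N^+$. We write $m=\sum_u r_u$ and assume $\sum_v q_v\le mQ$. Each vehicle makes at most one tour, which must end at the depot where it began. We seek tours of minimum total cost that deliver all demands. Numbers are encoded in binary.

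An FPT $\rho$-approximation algorithm with parameter $p$ returns a solution of cost at most $\rho$ times the optimum in time $f(p)\cdot\poly(|I|)$, for a computable function $f$. We consider the parameters $k$ and $m$.

\subsection{Related Work}
Let $\alpha$ be the best ratio known for the metric traveling salesman problem (TSP), which is very slightly below $3/2$ \citep{KKG}.

\paragraph{A single depot.}
The tour partitioning method of \citet{HR} turns a TSP tour $T$ into a solution of cost at most $c(T)+\ell$, where $\ell$ is the radial lower bound. This gives the ratio $\alpha+1$. \citet{BTV} gained a small constant by finding a better tour when $\ell$ is close to the optimum. Recently, \citet{ZXa} used weighted matroid parity \citep{IK} to find a tour for which $c(T)+\ell$ is at most twice the optimum. This gives the ratio $2$.

\paragraph{Multiple depots.}
For the splittable MD-VRP, \citet{LS} obtained the ratio $2\alpha+1$ by contracting the depots, partitioning a tour, and doubling each piece. Later work gave $4-1/1500$ \citep{ZX25} and, for unit demands, $3.9365$ \citep{FM}. The current best ratio is $10/3$ \citep{ZXa}. These algorithms run in polynomial time but do not respect fleet limits.

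For the MD-SDVRP, \citet{Lai} obtained the ratio $6-4/k$ for fixed $k\ge2$. \citet{ZSX} gave an FPT $(2\alpha+1+\eps)$-approximation algorithm with running time $2^{O(k\log k/\eps)}\poly(|I|)$, which also doubles each piece. To our knowledge, this is the best previous ratio for either of our parameters. In polynomial time with $k$ unrestricted, \citet{ZXb} obtained the ratio $6\cdot2^{33}$.

\subsection{Our Results}
Our first result is \textsc{Alg.1}, a deterministic $(3+\eps)$-approximation algorithm for the MD-SDVRP that runs in $2^{O(k^4\log k)}\poly(|I|)$ time for any constant $\eps>0$ (Theorem~\ref{thm:k}). It covers the MD-VRP as a special case.

The tour-based algorithms above double each piece because its two ends may be attached to different depots. We use pieces of load $Q/2$ instead. Two such pieces between depots $a$ and $b$ form a closed tour of load $Q$, and at most $k^2$ pieces of a walk remain unpaired. We attach alternate cuts to their nearest depots, which costs $\ell$. The other cuts follow a transportation solution that respects the fleets and costs at most the optimum. With the tour of \citet{ZXa}, the total is three times the optimum. Unpaired pieces are cheap only near the depots, so we treat the remaining customers separately. Only a bounded number of optimal tours visit them.

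Our second result is \textsc{Alg.2}, a deterministic FPT $(2+\eps)$-approximation algorithm with parameter $m$ (Theorem~\ref{thm:m}). In particular, it is FPT in $k$ when each depot has a bounded number of vehicles. Let $\sigma$ be the total length of suitable polygons inscribed in the optimal tours. We cover the customers at a cost of about $2\,\opt-\sigma$, and distribute this cover among the vehicles at an extra cost of about $\sigma$.

The natural goal is the single-depot ratio $2+\eps$ with parameter $k$ and arbitrary fleets. We do not reach it. Both algorithms also have a worse dependence on their parameter than that of \citet{ZSX}, and \textsc{Alg.2} is of theoretical interest only.

\section{Preliminaries}
For $v\in V$, let $\pi(v)$ be a nearest depot and let $h(v)=c(v,\pi(v))$. Edges are always counted with multiplicity. A \emph{tour} is a closed walk through the depot of its vehicle, and it is \emph{full} if it delivers exactly $Q$. Repeated vertices and other depots can be shortcut at the end. Fix an optimal solution of cost $\opt$ whose tours $C_1,\dots,C_m$ are cycles. An unused vehicle has the trivial cycle at its depot, so these cycles cover $V$.

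Identical tours are stored once with their multiplicity. We allow fractional deliveries: once the tours are fixed, a maximum flow between customers and groups of identical tours gives integral ones.

A solution of cost zero, if there is one, can also be found by a maximum flow. Otherwise, we run our algorithms with the costs scaled by each of polynomially many powers of two and keep the best solution. In the cost analysis, we may thus assume
\[
1/2<\opt\le1 .
\]
We also assume that $1/\eps\ge10$ is an integer. In cost bounds, $O(\cdot)$ hides only absolute constants, so an additive error $O(\eps)$ is absorbed by rescaling $\eps$.

To \emph{split a walk $W$ at length $t$}, we repeatedly take the longest prefix of cost at most $t$ and delete the next edge. This deletes at most $c(W)/t$ edges. We choose length scales with the following observation.

\begin{lemma}\label{lem:avg}
Let $\nu\ge0$ be a step function with $\int_0^\infty\nu(t)\,dt\le A$, where $A>0$. For all $t_0,\eta>0$, some $t\in[t_04^{-A/\eta},t_0]$ satisfies $t\,\nu(t)\le\eta$.
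\end{lemma}
\begin{proof}
Otherwise, the integral over this interval is at least $\eta\ln 4^{A/\eta}>A$.
\end{proof}

For a non-negative vector $x=(x_{vu})_{v\in J,u\in D}$, define $\rad(x)=\frac2Q\sum_{v,u}x_{vu}c(u,v)$. The next lemma is classical.

\begin{lemma}[\citealp{HR}]\label{lem:itp}
(a) If the tours from each depot $u$ deliver $x_{vu}$ to each customer $v$, then their total cost is at least $\rad(x)$.

(b) Let all vertices of a walk $W$ be within distance $\Gamma$ of a depot $u$. Given amounts $y_v\ge0$ for the customers on $W$, we can find in polynomial time tours from $u$ that deliver them, all but at most two of which are full, of total cost at most $c(W)+2\Gamma+\frac2Q\sum_vy_vc(u,v)$.
\end{lemma}
\begin{proof}
Part (a) holds because a tour through $u$ and $v$ costs at least $2c(u,v)$. For (b), lay the amounts on a line in the order of $W$ and cut at every point congruent to $\theta$ modulo $Q$. Join each cut to $u$ twice and each end of $W$ to $u$ once. The bound holds in expectation for uniform $\theta\in[0,Q)$, and only $O(n)$ offsets give different walks.
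\end{proof}

We use the following result as a black box. It allows distinct points at distance zero.

\begin{lemma}[{\citealp[Lemma~7]{ZXa}}]\label{lem:zx}
Given a metric $d$ on $U\cup\{o\}$, one can compute in polynomial time a TSP tour $T$ such that, for every partition $\mathcal P$ of $U$,
\[
d(T)\le\sum_{B\in\mathcal P}\Bigl(2\tau(B)-2\max_{v\in B}d(o,v)\Bigr),
\]
where $\tau(B)$ is the minimum cost of a TSP tour on $B\cup\{o\}$.
\end{lemma}

Section~\ref{sec:k} presents \textsc{Alg.1}, and Section~\ref{sec:m} presents \textsc{Alg.2}. The two sections are independent.

\section{An FPT Approximation Algorithm Parameterized by the Number of Depots}\label{sec:k}

\subsection{The Algorithm}
Let $\Delta_0=\eps^3/k^4$ and $\Delta_1=\Delta_04^{-3/\eps^2}$. \textsc{Alg.1} tries each threshold $\Delta\in[\Delta_1,\Delta_0]$ that equals $\Delta_1$ or the cost of an edge. A customer $v$ is \emph{near} if $h(v)\le\Delta$ and \emph{far} otherwise. Put
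\[
\Gamma=\frac{8\Delta}{\eps},\qquad \ell=\frac2Q\sum_{v\text{ near}}q_vh(v).
\]
An \emph{assignment} is a vector $x\ge0$ indexed by near customers $v$ and depots $u$, such that $\sum_ux_{vu}=q_v$, and $x_{vu}=0$ whenever $c(u,v)>\Delta$.

\subsubsection{The Near Customers}
Given an assignment $x$, the sub-algorithm \textsc{Pair} serves the near customers so that each depot $u$ delivers exactly $\sum_vx_{vu}$ in total. The number of tours will be corrected later.

\paragraph{Constructing the routes.}
Contract all depots into a point $o$. For near customers $v,w$, the resulting metric is $d(o,v)=h(v)$ and $d(v,w)=\min\{c(v,w),h(v)+h(w)\}$. Replace each near customer by $n$ copies at the same location, apply Lemma~\ref{lem:zx}, and shortcut the tour to one copy of each customer. Undoing the contraction gives a set $\cR$ of \emph{routes}, that is, walks in $G$ whose two ends are depots. They visit each near customer once and no far customer, and they cost no more than the tour.

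\paragraph{Forming the chains.}
Split each route at length $\Delta/\eps$ and join every new end to its nearest depot. Each resulting route costs at most $3\Delta/\eps\le\eps/(2k^2)$. Routes with the same unordered pair of end depots can be concatenated, reversing them as needed. For each pair, concatenate its routes greedily into \emph{chains} of cost at most $\eps/k^2$, and discard chains without customers.

Let $D_W$ be the set of depots within distance $\Delta$ of a vertex of the chain $W$. Every point of $V(W)\cup D_W$ is within $4\Delta/\eps$ of the first depot of $W$. Hence this set has diameter at most $\Gamma$.

\paragraph{Pairing the pieces.}
Fix a chain $W$. For each customer $v$ in the order of $W$, and for each depot $u$, lay down a half-open interval of length $x_{vu}$. These intervals partition $[0,\Lambda)$, where $\Lambda$ is the total demand on $W$. Each position $t$ thus has a customer $v(t)$ and a depot $u(t)$.

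Given an offset $\theta\in[0,Q)$, cut at all positions $t=\theta+jQ/2$ in $[0,\Lambda)$ with $j\in\mathbb Z$. If $j$ is even, the cut is \emph{primary} and its \emph{anchor} is $u(t)$. If $j$ is odd, it is \emph{secondary} and its anchor is $\pi(v(t))$. Consecutive cuts $t,t'$ define a \emph{piece}: the subwalk from $v(t)$ to $v(t')$, which delivers the demand $[t,t')$. The piece has \emph{type} $(a,b)$ if its primary cut has anchor $a$ and its secondary cut has anchor $b$.

Joining the ends of a piece of type $(a,b)$ to their anchors gives a walk from $a$ to $b$ of load $Q/2$. Two such walks, one of them reversed, form a full tour from $a$. Pair as many pieces of each type as possible, by a fixed rule. At most $k^2$ pieces and two end parts of $W$ remain, each of load at most $Q/2$. Choose a depot $w\in D_W$ and serve each remaining part by its own tour from $w$.

We call the resulting set of tours the \emph{option} $(\theta,w)$ of $W$. Its cost and the total load of each depot change with $\theta$ only when a cut passes an interval endpoint. We therefore keep only polynomially many representative options. Each is computed in polynomial time, since the pieces inside one interval are identical.

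\paragraph{Selecting the options.}
Solve the linear program that chooses a convex combination of options for each chain, gives each depot $u$ total load $\sum_vx_{vu}$, and minimizes the total cost. Take a basic optimal solution. If a chain has only one option of positive weight, use that option. Otherwise, let $y_{vu}$ be the weighted average amount that $u$ delivers to $v$ in the options of this chain $W$. For each $u\in D_W$, deliver these amounts by applying Lemma~\ref{lem:itp}(b) to $W$.

\subsubsection{The Far Customers}
Compute a minimum spanning forest $F$ of the graph on the far customers formed by the edges of cost at most $\Delta$. We divide each tree into edge-disjoint subtrees in the standard way \citep{Even}. Root the tree and take a deepest vertex whose subtree costs at least $\Delta$. Each branch below it costs less than $2\Delta$, so some of these branches form a subtree of cost in $[\Delta,3\Delta)$. Remove them and repeat until the remainder costs less than $\Delta$. Charge each far customer to one subtree containing it, and let $q(S)$ be the demand charged to the subtree $S$.

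A \emph{site} is one of these subtrees or a single depot. A \emph{plan} designates $M\le\eps^2/\Delta$ vehicles as \emph{long} and gives each an ordered list of distinct sites. We require the bipartite incidence graph between long vehicles and sites to be a forest. The \emph{skeleton} of a long vehicle is a cheapest closed walk from its depot that visits a vertex of each listed site in order. It is found by a shortest path computation.

Let $r'_u$ be the number of vehicles at $u$ that are not long. We introduce a variable $s_{iS}\ge0$ for each site $S$ on the list of a long vehicle $i$, and minimize $\rad(x)$ over all $s$ and assignments $x$ subject to
\begin{equation}\label{eq:lp}
\begin{aligned}
\textstyle\sum_Ss_{iS}&\le Q&&\text{for each long vehicle }i,\\
\textstyle\sum_is_{iS}&=q(S)&&\text{for each subtree }S,\\
\textstyle\sum_vx_{vu}&\le\textstyle r'_uQ+\sum_is_{iu}&&\text{for each depot }u.
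\end{aligned}
\end{equation}
Each long vehicle $i$ follows its skeleton. At each listed subtree $S$, it traverses every edge of $S$ twice and delivers $s_{iS}$.

\subsubsection{The Vehicle Assignment}
Run \textsc{Pair} on $x$. At each depot $u$, concatenate its tours with the full ones first. Divide this closed walk into consecutive portions until its load is exhausted: first $r'_u$ portions of load $Q$, and then one of load $s_{iu}$ for each long vehicle $i$ that lists $u$. By \eqref{eq:lp}, these portions suffice. Whenever a division point lies inside a tour, add a round trip from that point to $u$. Each portion is now a closed walk through $u$. The first $r'_u$ go to the vehicles at $u$ that are not long, and the others are inserted into the corresponding skeletons. The result is a feasible solution. Algorithm~\ref{alg:k} summarizes the steps.

\begin{algorithm}[t]
\small
\caption{\textsc{Alg.1}: An FPT $(3+O(\eps))$-approximation algorithm}\label{alg:k}
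\begin{algorithmic}[1]
\For{each threshold $\Delta$}
\State Compute the routes $\cR$, the chains, the forest $F$, and its subtrees.
\State Skip this threshold if there are more than $2/\Delta$ subtrees.
\For{each plan for which \eqref{eq:lp} is feasible}
\State Compute the skeletons and an optimal solution $(x,s)$ of \eqref{eq:lp}.
\State Add the doubled subtrees, run \textsc{Pair} on $x$, and assign its tours to vehicles.
\EndFor
\EndFor
\State \Return the cheapest solution found.
\end{algorithmic}
\end{algorithm}

\subsection{The Analysis}
We first analyze \textsc{Pair}. For a chain $W$, let $x^W$ be the restriction of $x$ to its customers, and let $\ell_W$ be their contribution to $\ell$.

\begin{lemma}\label{lem:option}
There is a probability distribution on the options of $W$ under which each depot $u$ has expected load exactly $\sum_vx^W_{vu}$, and the expected cost is at most
\[
c(W)+\rad(x^W)+\ell_W+2(k^2+2)\Gamma.
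\]
\end{lemma}
\begin{proof}
Choose $\theta$ uniformly from $[0,Q)$. In expectation, an interval of length $x_{vu}$ contains $x_{vu}/Q$ primary cuts and equally many secondary cuts. An option uses each edge of $W$ at most once and joins each cut to its anchor at most twice. These connections have expected cost at most $\rad(x^W)$ for primary cuts and $\ell_W$ for secondary cuts. Connecting a remaining part to any $w\in D_W$ costs at most $2\Gamma$. This proves the cost bound.

Let $n_u$ be the number of tours from $u$ formed by pairing. Each uses two piece ends at primary cuts with anchor $u$, and each cut supplies at most two ends. Thus $n_u$ is at most the number of these cuts, and
\[
\delta_u:=\sum_vx^W_{vu}-Q\,\mathbb E[n_u]\ge0.
\]
The expected total load of the remaining parts is $\delta=\sum_u\delta_u$. Independently of $\theta$, choose $w=u$ with probability $\delta_u/\delta$, or choose any $w\in D_W$ if $\delta=0$. This is allowed, since $\delta_u>0$ implies $u\in D_W$. The expected load of $u$ is then $Q\,\mathbb E[n_u]+\delta_u$, as required.
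\end{proof}

\begin{lemma}\label{lem:pair}
Suppose $c(\cR)\le3$. The tours of \textsc{Pair} cost at most $c(\cR)+\ell+\rad(x)+O(\eps)$. All but $O(k^4/\eps)$ of them are full, and each stays within distance $\Gamma$ of its depot.
\end{lemma}
\begin{proof}
Splitting the routes deletes at most $\eps c(\cR)/\Delta$ edges, and each deletion adds at most $2\Delta$. So the chains cost at most $(1+2\eps)c(\cR)$. For each pair of depots, all chains but one cost more than $\eps/(2k^2)$. Hence there are $O(k^2/\eps)$ chains. By Lemma~\ref{lem:option} and $k^4\Gamma/\eps\le8\eps$, the linear program is feasible and has value at most $c(\cR)+\ell+\rad(x)+O(\eps)$.

We now count positive variables, as in \citet{LST}. The program has one equation per chain and $k$ further equations, and every chain has a positive variable. So at most $k$ chains have more than one. For such a chain $W$, Lemma~\ref{lem:itp}(a) shows that $\rad(y)$ is at most the cost of $W$ in the linear program. Lemma~\ref{lem:itp}(b) therefore preserves the depot loads at an extra cost of at most $k(c(W)+2\Gamma)$. In total, this is at most $\eps+2k^2\Gamma=O(\eps)$.

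Finally, each chain $W$ yields $O(k^2)$ tours that are not full, and all its tours lie in $V(W)\cup D_W$.
\end{proof}

Next, we show that a good threshold and a good plan exist. The \emph{radius} of a tour is the largest distance from its depot to one of its vertices.

\begin{lemma}\label{lem:threshold}
For one of the thresholds $\Delta$, at most $\eps^2/\Delta$ optimal tours have radius greater than $\Delta$, there are at most $2/\Delta$ subtrees, and
\[
c(\cR)+\ell+2c(F)\le2\,\opt+4\eps^2.
\]
\end{lemma}
\begin{proof}
Let $\nu(t)$ be the sum of three counts in the optimal solution: tours of radius greater than $t$, edges of cost greater than $t$, and edges $vw$ with $h(v)\le t<h(w)$. As $|h(v)-h(w)|\le c(v,w)$, each count has integral at most $\opt\le1$. By Lemma~\ref{lem:avg}, some $\Delta\in[\Delta_1,\Delta_0]$ satisfies $\Delta\,\nu(\Delta)\le\eps^2$. The function $\nu$ is right-continuous and changes only at edge costs, so we may decrease $\Delta$ to a threshold tried by the algorithm. Write $\nu=\nu(\Delta)$. Let $c_1$ be the total cost of the optimal edges with no far end, and $c_2$ that of those with two far ends.

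Contract the depots, and replace each maximal sequence of far customers in an optimal tour by a visit to $o$. This gives closed walks $C'_i$ through $o$ with $\sum_id(C'_i)\le c_1+\nu\Delta$. Let $H_i$ be the largest distance from $o$ on $C'_i$. Since each tour delivers at most $Q$, we have $\sum_i2H_i\ge\ell$.

Choose at most $n$ of these walks that cover the near customers, each containing at least one. Give each chosen walk its own copy of a customer on it at distance $H_i$ from $o$. Give every other copy to a chosen walk that visits its customer. This defines a partition to which Lemma~\ref{lem:zx} applies. Since $d(C'_i)\ge H_i$ also for the walks not chosen,
\begin{equation}\label{eq:near}
c(\cR)\le\sum_{i=1}^m\bigl(2d(C'_i)-2H_i\bigr)\le2c_1+2\eps^2-\ell.
\end{equation}

Now delete all depots, near customers, and edges of cost greater than $\Delta$ from the optimal tours. At most $\nu$ paths remain, since each is preceded on its tour by an edge counted in $\nu$. These paths cover the far customers. Hence $F$ has at most $\nu$ trees, and adding at most $\nu$ of its edges to the paths connects the vertices of each tree. Thus $c(F)\le c_2+\eps^2$, and there are at most $c(F)/\Delta+\nu\le2/\Delta$ subtrees. The cost bound follows from \eqref{eq:near} and $c_1+c_2\le\opt$.
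\end{proof}

\begin{lemma}\label{lem:plan}
For this threshold, some plan has a solution $(x,s)$ of \eqref{eq:lp} such that $\rad(x)$ plus the cost of the skeletons is at most $\opt+O(\eps)$.
\end{lemma}
\begin{proof}
Designate as long the $M\le\eps^2/\Delta$ vehicles whose optimal tours have radius greater than $\Delta$, and let $c_{\mathrm L}$ be the cost of these tours. Starting from zero, record each delivery of the optimal solution to a customer $v$ as follows.
\begin{itemize}
\item If its vehicle is not long and has depot $u$, add the amount to $x_{vu}$. Here $c(u,v)\le\Delta$.
\item If its vehicle $i$ is long and $v$ is near, add it to both $x_{v,\pi(v)}$ and $s_{i,\pi(v)}$.
\item If $v$ is far, its vehicle $i$ is long. Add it to $s_{iS}$, where $v$ is charged to $S$.
\end{itemize}
Then \eqref{eq:lp} holds, and Lemma~\ref{lem:itp}(a) gives $\rad(x)\le\opt-c_{\mathrm L}+2M\Delta$.

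By shifting amounts around cycles, as in \citet{DT}, shrink the support of $s$ to a forest while preserving its sum at every vehicle and site. List for vehicle $i$ the sites with $s_{iS}>0$. Its tour $C_i$ meets each listed subtree and passes within $\Delta$ of each listed depot. Order the list by these visits. The forest has at most $M+k$ edges at depot sites, so the skeletons cost at most $c_{\mathrm L}+2(M+k)\Delta$. Finally, $(M+k)\Delta=O(\eps)$.
\end{proof}

Combining these bounds gives our main result.

\begin{theorem}\label{thm:k}
For any constant $\eps>0$, the MD-SDVRP has a deterministic $(3+\eps)$-approximation algorithm with running time $2^{O(k^4\log k)}\poly(|I|)$.
\end{theorem}
\begin{proof}
Consider the threshold and the plan of Lemmas~\ref{lem:threshold} and~\ref{lem:plan}. Then $c(\cR)\le3$, so Lemma~\ref{lem:pair} applies. Since the incidence graph is a forest, the subtrees have at most $M$ listings in total beyond the first listing of each. Traversing them costs at most $2c(F)+6M\Delta$.

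In the vehicle assignment, a division point at a multiple of $Q$ within the full tours lies between two tours and costs nothing. The number of other division points is at most $M+k$ plus the number of tours that are not full. Each costs at most $2\Gamma$, for a total of $O((M+k^4/\eps)\Gamma)=O(\eps)$. The solution therefore costs at most
\[
\bigl(c(\cR)+\ell+2c(F)\bigr)+\bigl(\rad(x)+c(\text{skeletons})\bigr)+O(\eps)\le3\,\opt+O(\eps).
\]

There are polynomially many scalings and thresholds. For each threshold that is not skipped, a plan has $O(1/\Delta)$ long vehicles, sites, and list entries. Vehicles at the same depot are interchangeable, so there are $(1/\Delta)^{O(1/\Delta)}$ plans, each handled in polynomial time. The running time follows from $1/\Delta\le k^4\,2^{O(1/\eps^2)}$.
\end{proof}

\section{An FPT Approximation Algorithm Parameterized by the Number of Vehicles}\label{sec:m}

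\subsection{The Algorithm}
\textsc{Alg.2} first covers the customers by at most $m$ paths and then distributes segments of these paths among the vehicles. It uses the following numbers, which depend only on $m$ and $\eps$:
\[
\rho_1=\frac{\eps}{2m}\,4^{-4m/\eps},\qquad N=m+\frac1{\rho_1},\qquad
\lambda_1=\frac\eps N\Bigl(\frac\eps2\Bigr)^{N/\eps},\qquad
\kappa_1=\frac{\eps\lambda_1}7\,4^{-1/\eps}.
\]

\paragraph{Constructing the cover.}
Choose a maximal set $Y\subseteq V$ with pairwise distances greater than $\kappa_1$. Since $m$ cycles of total cost at most $1$ cover $V$, we have $|Y|\le m+1/\kappa_1$. If this fails, we discard the current scaling.

For each $1\le p\le1/\kappa_1$, enumerate all pairs $A,B$ of lists of $p$ points of $Y$, with repetitions allowed. Regard their entries as $2p$ new vertices, called \emph{terminals}. For each perfect matching $X$ on the terminals, build a graph as follows.
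\begin{enumerate}
\item Find a cheapest spanning forest on $V\cup A\cup B$ in which each tree has exactly one terminal from $A$ and one from $B$.
\item In each tree, double the edges outside the path between its terminals. Add $X$.
\item While there are more than $m$ components, add two copies of a cheapest edge between different components.
\end{enumerate}
The forests in Step~1 are the common bases of the two graphic matroids obtained by identifying all vertices of $A$, and of $B$, respectively. So Step~1 takes polynomial time by weighted matroid intersection \citep{Sch}. This use of two sets of roots is adapted from the matroid parity construction of \citet{ZXa}.

Each graph built has even degrees and at most $m$ components. So does the doubled minimum spanning forest rooted at $D$, which costs at most $2\,\opt$. Take the cheapest of all these graphs, and shortcut its Eulerian tours to a set $\cW$ of at most $m$ paths that partition $J$. We discard the scaling if $c(\cW)>2$.

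\paragraph{Distributing the segments.}
Split the paths of $\cW$ at length $\rho_1$ into at most $m+2/\rho_1$ \emph{segments}. Enumerate all ways to give each vehicle a sequence of distinct oriented segments, where different vehicles may share a segment. A vehicle leaves its depot, traverses its segments in order, and returns. Test by a maximum flow whether these tours can deliver all demands, and return the cheapest feasible choice.

\subsection{The Analysis}
Split each optimal tour $C_i$, viewed as a path starting at its depot, at length $\rho_1$. Let $P_i$ be the cycle obtained by shortcutting $C_i$ to the first vertices of the resulting subpaths. Then $P_i$ contains the depot, every vertex of $C_i$ is within $\rho_1$ of a vertex of $P_i$, and the cycles $P_i$ have at most $N$ edges in total. Let $\sigma=\sum_ic(P_i)\le1$.

Step~2 saves the cost of the paths between terminals, but Step~1 does not control which terminals share a tree. We bound the saving for every pairing by a function $g$ that is $1$-Lipschitz, meaning $|g(v)-g(w)|\le c(v,w)$. Recovering the length of a curve from a Lipschitz function is a familiar idea in geometric measure theory. We need a version with a bounded number of evaluation points.

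\begin{lemma}\label{lem:lip}
There are $\kappa\ge\kappa_1$, a $1$-Lipschitz function $g$, and a set $E'$ of edges of the optimal tours with the following properties. Deleting $E'$ splits the tours into $p\le2\eps/\kappa$ paths, all of whose edges cost at most $\kappa$. The ends $a_l,b_l$ of these paths can be named so that
\[
c(E')+\sum_{l=1}^p\bigl(g(b_l)-g(a_l)\bigr)\ge\sigma-O(\eps).
\]
\end{lemma}
\begin{proof}
Regard each edge $e$ of $G$ as a continuous segment of length $c(e)$, and extend $c$ by shortest paths. Let the $j$th edge of the cycles $P_i$ have cost $d_j$, and let $L_j$ be the arc of the optimal tour that it shortcuts. For $t\in[0,d_j]$, let $x_j(t)$ be the first point of $L_j$ at distance $t$ from its start. These points occur along $L_j$ in the order of $t$, and
\begin{equation}\label{eq:level}
c(x_j(t),x_j(t'))\ge|t-t'|.
\end{equation}
Let $K_j=\{x_j(t):0\le t\le d_j\}$.

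\emph{Choosing the function.}
Call a point \emph{clean} at scale $\lambda$ if none of its distances to the sets $K_j$ lies in $[\eps\lambda,2\lambda)$. These intervals are disjoint for the scales $\lambda=(\eps/N)(\eps/2)^a$ with $a=1,\dots,N/\eps$. So each point fails to be clean at no more than $N$ of these scales. By averaging, we can fix such a scale $\lambda$ at which the pairs $(j,t)$ with $x_j(t)$ not clean have total Lebesgue measure at most $\eps\sigma\le\eps$. Note that $\lambda_1\le\lambda\le\eps/N$. Let $Z$ be a maximal set of clean points of $\bigcup_jK_j$ with pairwise distances at least $\lambda$, and set
\[
g(x)=\min\{2\lambda,\,c(x,Z)\}.
\]

\emph{Bounding its variation.}
Fix $j$, and let $Z_j=\{z\in Z:c(z,K_j)<2\lambda\}$. Each $z\in Z_j$ is clean, so we can choose $t_z$ with $c(z,x_j(t_z))<\eps\lambda$. The points $x_j(t_z)$ are pairwise at least $\lambda/2$ apart, and hence $|Z_j|\le1+2c(L_j)/\lambda$. Let $\delta(t)=\min_{z\in Z_j}|t-t_z|$, which is $\infty$ if $Z_j$ is empty. Then:
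\begin{enumerate}
\item[(i)] $g(x_j(t_z))\le\eps\lambda$ for each $z\in Z_j$;
\item[(ii)] $g(x_j(t))\ge\min\{2\lambda,\delta(t)\}-\eps\lambda$ for all $t$, by \eqref{eq:level};
\item[(iii)] if $x_j(t)$ is clean, then $\delta(t)<2\lambda$.
\end{enumerate}
For (iii), maximality gives some $z\in Z$ within $\lambda$ of $x_j(t)$. This $z$ lies in $Z_j$, and \eqref{eq:level} gives $|t-t_z|<\lambda+\eps\lambda$.

For any two consecutive values $t<t'$ among the $t_z$, mark $x_j(t)$, $x_j((t+t')/2)$, and $x_j(t')$. By (i) and (ii), the two absolute changes of $g$ between these marks sum to at least $\min\{4\lambda,t'-t\}-4\eps\lambda$. By (iii), the parameters in $[t,t']$ that give clean points have measure at most $\min\{4\lambda,t'-t\}$. Those outside all such intervals have measure at most $4\lambda$. Summing over $j$, the absolute changes of $g$ between consecutive marks along the tours total at least
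\begin{equation}\label{eq:var}
\sigma-\eps-4N\lambda-4\eps\lambda(N+2/\lambda)=\sigma-O(\eps).
\end{equation}
There are at most $2N+4/\lambda\le6/\lambda$ marks.

\emph{Deleting the edges.}
For each mark, delete an edge of its tour that contains it. Also delete one edge from each nontrivial tour without marks. This leaves at most $6/\lambda+m\le7/\lambda_1$ paths. By Lemma~\ref{lem:avg}, there is $\kappa\in[\kappa_1,\eps\lambda_1/7]$ such that at most $\eps/\kappa$ optimal edges cost more than $\kappa$. Delete these too, which leaves $p\le2\eps/\kappa$ paths. Name their ends so that $g(b_l)\ge g(a_l)$.

Subdivide the tours at the marks and at the ends of the deleted edges. By the triangle inequality, the absolute changes of $g$ over the parts total at least \eqref{eq:var}. Parts inside deleted edges contribute at most $c(E')$, and the other parts are the $p$ paths.
\end{proof}

\begin{lemma}\label{lem:cover}
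The cover satisfies $c(\cW)\le2\,\opt-\sigma+O(\eps)$.
\end{lemma}
\begin{proof}
Take the paths of Lemma~\ref{lem:lip}. Let $A$ and $B$ list the points of $Y$ nearest to the ends $a_l$ and $b_l$, respectively. Each terminal is within $\kappa$ of its end. Let $X$ match two terminals when an edge of $E'$ joins their ends, or when both come from the same trivial tour. Then $X$ is a perfect matching with $c(X)\le c(E')+2p\kappa$, and the algorithm tries this choice.

Extend each path to its two terminals, and shortcut so that each vertex of $V$ occurs once. This gives a feasible forest for Step~1 of cost at most $\opt-c(E')+2p\kappa$. In the forest actually found, the paths between terminals match $A$ to $B$. Whatever this matching is, they cost at least
\[
\sum_{b\in B}g(b)-\sum_{a\in A}g(a)\ge\sum_l\bigl(g(b_l)-g(a_l)\bigr)-2p\kappa.
\]
After Step~2, the graph therefore costs at most
\[
2\,\opt-c(E')-\sum_l\bigl(g(b_l)-g(a_l)\bigr)+8p\kappa\le2\,\opt-\sigma+O(\eps).
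\]
It has at most $p$ components. Adding all edges of cost at most $\kappa$ would join each terminal to its end and, together with $X$, connect the vertices of each $C_i$. That would leave at most $m$ components. Hence Step~3 uses only such edges and adds at most $2p\kappa=O(\eps)$.
\end{proof}

It remains to distribute the cover. The next lemma shows that paths with short edges near a cycle can be closed up while paying for the cycle only once.

\begin{lemma}\label{lem:close}
Let $P$ be a cycle. Suppose that $b\ge1$ paths have all their edges of cost at most $\rho$ and all their vertices within $\rho$ of $V(P)$. Then adding edges of total cost at most $c(P)+26b\rho$ turns their union into a connected graph with even degrees.
\end{lemma}
\begin{proof}
Map each vertex $v$ of the paths to a nearest vertex $\psi(v)$ of $P$, and shortcut $P$ to the image $U$ of $\psi$. Call the components of the graph on $U$ with edges of cost at most $3\rho$ \emph{clusters}, and let $F'$ be a minimum spanning forest of this graph. Each path maps into one cluster, so there are at most $b$ clusters.

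Contracting the clusters turns $P$ into a connected graph with even degrees. Take a spanning tree of it, and delete cycles from the other edges until they form a forest. The tree and this forest give a set $X_1\subseteq E(P)$ of at most $2b$ edges that connects the clusters and has even degree at each cluster.

The graph $P-X_1$ has at most $2b$ components. For $t\le3\rho$, the number of edges of $F'$ costing more than $t$ is at most the number of components formed on $U$ by the edges of cost at most $t$. This is at most $2b+|\{e\in E(P)\setminus X_1:c(e)>t\}|$. Integrating over $t\in[0,3\rho]$ gives
\[
c(F')\le c(P)-c(X_1)+6b\rho.
\]

Add $X_1$ to the paths. For each path with ends $v,w$, possibly equal, add the edges $v\psi(v)$ and $w\psi(w)$, at a total cost of at most $2b\rho$. All odd-degree vertices now lie in $U$, and each cluster contains an even number of them. Adding a subset of $F'$ therefore makes all degrees even.

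Join each endpoint of an edge of $X_1$ to one of its preimages under $\psi$ by a doubled edge, at a total cost of at most $8b\rho$. The paths mapped into one cluster can be connected to each other by edges of cost at most $5\rho$. Fewer than $b$ such edges are needed in total, and doubling them costs at most $10b\rho$. All paths now lie in one component. Discard the other components and sum the costs.
\end{proof}

\begin{lemma}\label{lem:distribute}
\textsc{Alg.2} finds a solution of cost at most $c(\cW)+\sigma+O(\eps)$.
\end{lemma}
\begin{proof}
Call the first vertex of a segment its \emph{head}. Let $I_t(S)$ be the set of vehicles $i$ such that the head of the segment $S$ is within $t$ of $V(P_i)$. Two consecutive segments $S,S'$ of a path form a \emph{break} at scale $t$ if their heads are more than $t$ apart or $I_t(S)\ne I_t(S')$. If their heads are at distance $d$, they form a break on a set of scales of measure at most $(m+1)d$. So the number of breaks has integral at most $(m+1)c(\cW)\le4m$. By Lemma~\ref{lem:avg}, some $\rho\in[2\rho_1,\eps/m]$ has at most $\eps/\rho$ breaks. They divide $\cW$ into at most $m+\eps/\rho\le2\eps/\rho$ \emph{runs}, on each of which $I_\rho$ is constant.

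If vehicle $i$ serves a customer of $S$ in the optimal solution, then the head of $S$ is within $2\rho_1$ of $V(P_i)$, so $i\in I_\rho(S)$. Thus the demands of the runs can be divided among the vehicles in their sets $I_\rho$ within the capacities. Shifting amounts around cycles leaves at most $2\eps/\rho+m\le3\eps/\rho$ positive shares.

Lay out the shares of each run consecutively along its demand. The \emph{block} of a share is the subpath formed by the segments whose demand it meets. Apart from their first segments, the blocks are edge-disjoint. Hence they cost at most $c(\cW)+3\eps$ in total. If each vehicle visits all its blocks, then all demands can be delivered.

Suppose vehicle $i$ has $b_i$ blocks. Shortcut each to the path through its heads, and add the depot as a trivial path. These $b_i+1$ paths satisfy the conditions of Lemma~\ref{lem:close} with $P_i$. Take an Eulerian tour of the resulting graph. Replace each edge of these paths by the corresponding part of its block, and insert a round trip along the last segment of each block. This closed walk traverses each segment of the vehicle in one piece, so it can be shortcut to a tour that the algorithm enumerates. Its cost exceeds that of the blocks by at most $c(P_i)+O((b_i+1)\rho)$. Since $\sum_i(b_i+1)\rho\le4\eps$, the lemma follows.
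\end{proof}

The term $\sigma$ cancels between Lemmas~\ref{lem:cover} and~\ref{lem:distribute}, which gives our second result.

\begin{theorem}\label{thm:m}
For any $\eps>0$, the MD-SDVRP has a deterministic $(2+\eps)$-approximation algorithm with running time $f(m/\eps)\cdot\poly(|I|)$, where $f$ is triply exponential.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cover} and~\ref{lem:distribute}, the solution costs at most $2\,\opt+O(\eps)$. Each of the two enumerations has at most $(1/\kappa_1)^{O(1/\kappa_1)}$ choices, and each choice takes time polynomial in $|I|$ and $1/\kappa_1$. Since $N=2^{O(m/\eps)}$, we have $1/\kappa_1=2^{2^{O(m/\eps)}}$, which gives the stated running time.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Blauth et~al.(2023)]{BTV}
Blauth, J., Traub, V., and Vygen, J. (2023).
Improving the approximation ratio for capacitated vehicle routing.
\emph{Math. Program.}, 197(2):451--497.

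\bibitem[Dror and Trudeau(1990)]{DT}
Dror, M. and Trudeau, P. (1990).
Split delivery routing.
\emph{Naval Research Logistics}, 37(3):383--402.

\bibitem[Even et~al.(2004)]{Even}
Even, G., Garg, N., K\"onemann, J., Ravi, R., and Sinha, A. (2004).
Min--max tree covers of graphs.
\emph{Oper. Res. Lett.}, 32(4):309--315.

\bibitem[Friggstad and M\"omke(2025)]{FM}
Friggstad, Z. and M\"omke, T. (2025).
Approximating multiple-depot capacitated vehicle routing via LP rounding.
arXiv:2510.05321.

\bibitem[Haimovich and Rinnooy Kan(1985)]{HR}
Haimovich, M. and Rinnooy Kan, A. H. G. (1985).
Bounds and heuristics for capacitated routing problems.
\emph{Math. Oper. Res.}, 10(4):527--542.

\bibitem[Iwata and Kobayashi(2022)]{IK}
Iwata, S. and Kobayashi, Y. (2022).
A weighted linear matroid parity algorithm.
\emph{SIAM J. Comput.}, 51(2).

\bibitem[Karlin et~al.(2021)]{KKG}
Karlin, A. R., Klein, N., and Oveis Gharan, S. (2021).
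A (slightly) improved approximation algorithm for metric TSP.
In \emph{STOC 2021}, pages 32--45.

\bibitem[Lai et~al.(2023)]{Lai}
Lai, X., Xu, L., Xu, Z., and Du, Y. (2023).
An approximation algorithm for $k$-depot split delivery vehicle routing problem.
\emph{INFORMS J. Comput.}, 35(5):1179--1194.

\bibitem[Lenstra et~al.(1990)]{LST}
Lenstra, J. K., Shmoys, D. B., and Tardos, \'E. (1990).
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Math. Program.}, 46:259--271.

\bibitem[Li and Simchi-Levi(1990)]{LS}
Li, C. and Simchi-Levi, D. (1990).
Worst-case analysis of heuristics for multidepot capacitated vehicle routing problems.
\emph{ORSA J. Comput.}, 2(1):64--73.

\bibitem[Schrijver(2003)]{Sch}
Schrijver, A. (2003).
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

\bibitem[Zhao et~al.(2026)]{ZSX}
Zhao, J., Su, Y., and Xiao, M. (2026).
Improved approximation algorithms for the multiple-depot split delivery vehicle routing problem.
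arXiv:2601.01841.

\bibitem[Zhao and Xiao(2025)]{ZX25}
Zhao, J. and Xiao, M. (2025).
Multidepot capacitated vehicle routing with improved approximation guarantees.
\emph{Theor. Comput. Sci.}, 1043:115265.

\bibitem[Zhao and Xiao(2026a)]{ZXa}
Zhao, J. and Xiao, M. (2026a).
Tight approximations for fixed-order vehicle routing with stochastic demands.
arXiv:2610.16802.

\bibitem[Zhao and Xiao(2026b)]{ZXb}
Zhao, J. and Xiao, M. (2026b).
A constant-factor approximation for capacitated-cable facility location with hard facility capacities.
arXiv:2611.40341.

\end{thebibliography}
\end{document}
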